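\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PSL}{PSL}

\title[An explicit quaternionic fake quadric]{An explicit quaternionic surface of general type\\ with $p_g=0$ and $K^2=8$}
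\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A fake quadric is a minimal complex surface of general type with $p_g=0$ and $K^2=8$. Kuga and Shavel showed in the 1970s that some fake quadrics are quotients of the bidisk by irreducible lattices, which come from quaternion algebras. These surfaces have been known only through their lattices.

We give an equation for one of them. It is a cyclic cover of degree ten of $\PP^1\times\PP^1$, up to birational equivalence, branched along four rational curves defined over $\QQ$. We prove that its universal cover is the bidisk, and we determine its lattice in a quaternion algebra over $\QQ(\sqrt5)$. One of its quotients is a rational surface with Picard number one, ample canonical divisor and four cyclic quotient singularities. All calculations can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}
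A minimal surface of general type with $p_g=0$ satisfies $1\le K^2\le 9$, and explicit examples are scarce at the top of this range. Chen and Shin \cite{CS21} obtained surfaces with $K^2=7$ as Galois covers of singular rational surfaces which are not del Pezzo surfaces. Here we follow the same plan for $K^2=8$, where the surfaces are called \emph{fake quadrics}.

The classical fake quadrics are quotients of the bidisk $\HH\times\HH$ by a lattice. If the lattice is reducible, the surface is a quotient of a product of curves, and these surfaces are classified \cite{BCG08,Fr13}. If it is irreducible, it comes from a quaternion algebra and the fake quadric is called \emph{quaternionic}. The first such surfaces are due to Kuga and Shavel \cite{Sh78}. Their lattices were studied further by D\v zambi\'c \cite{Dz14} and by Linowitz, Stover and Voight \cite{LSV19}, and their automorphisms by D\v zambi\'c and Roulleau \cite{DR14}.

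It has been an open problem to construct a quaternionic fake quadric by algebraic geometry. The corresponding problem for fake projective planes was solved by Borisov and Keum \cite{BK20}, who found equations by computer. Rito \cite{Ri} and Borisov and Rito \cite{BR26a} found equations of new fake quadrics, again by computer, but left open whether these are bidisk quotients. Uniformization is not automatic for $K^2=8$. Szab\'o \cite{Sz26a} constructed a fake quadric which is not a bidisk quotient, and there are fake quadrics with finite fundamental group \cite{BR26b,Sz26b}.

We solve this problem. Let $A$ be the quaternion algebra over $\QQ(\sqrt5)$ ramified exactly at the primes $(2)$ and $(\sqrt5)$. Let $\M\subset A$ be a maximal order and let $\fP$ be its two-sided prime ideal over $(2)$. The group
\[
\Gamma(\fP):=\{\alpha\in\M \mid \mathrm{nrd}(\alpha)=1,\ \alpha-1\in\fP\}/\{\pm1\}
\]
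acts on $\HH\times\HH$ through the two real places.

\begin{thm}[{cf. Theorems \ref{thm:fake} and \ref{thm:lattice}}]\label{thm:main}
Let
\[
f(x,y):=5x^2+18x+25-(5x^2+10x+1)\,y,
\]
and let $S$ be the smooth minimal projective model of the surface
\begin{equation}\label{eq:main}
w^{10}=f(x,y)\,f(y,-x)^3\,f(-x,-y)^9\,f(-y,x)^7 .
\end{equation}
Then $S$ is a quaternionic fake quadric. More precisely, $S\cong\Gamma(\fP)\backslash(\HH\times\HH)$.
\end{thm}

The arithmetic surface on the right is one of the examples in \cite{DR14}. What is new is its algebraic construction. The idea of recovering a locally symmetric surface from a singular quotient was used by Keum \cite{Ke06} for fake projective planes, and for fake quadrics it appears in \cite{DR14,Ri}.

There are two difficulties. The first is to find the branch curves. The second is to prove uniformization. By a theorem of Yau \cite{Ya93} (see also \cite{Be00,CF09}), it suffices to find a nonzero traceless endomorphism of the tangent bundle. We obtain one from the holomorphic Lefschetz formula, by an argument which applies to other fake quadrics as well.

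\begin{thm}[{cf. Section \ref{universal}}]\label{thm:criterion}
Let $X$ be a fake quadric. Let $H\le\Aut(X)$ be a dihedral group of order $2n\ge4$ acting freely in codimension one.
\begin{enumerate}[\upshape (a)]
\item If $H^0(X,\Sym^2\Omega^1_X)^H=0$, then $X$ is the quotient of $\HH\times\HH$ by a torsion-free lattice in $\PSL_2(\RR)^2$.
\item The hypothesis of {\rm(a)} holds if $X/H$ is rational and some automorphism normalizing $H$ acts nontrivially on $H^2(X,\QQ)$.
\end{enumerate}
\end{thm}

The quotients of $S$ settle two further existence problems. Hwang and Keum \cite{HK12} constructed rational surfaces with Picard number one, ample canonical divisor and at most three cyclic quotient singularities. They remarked that an example with four seems impossible or very hard to construct. D\v zambi\'c and Roulleau left open whether $\ZZ_2\times\ZZ_4$ acts on a quaternionic fake quadric (see \cite[p.~114]{DR14} and \cite[Section~1]{BR26b}).

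\begin{prop}[{cf. Proposition \ref{prop:quotients}}]
The group $\Aut(S)$ contains a subgroup $G\cong\ZZ_{10}\rtimes\ZZ_4$. The surface $S/G$ is rational, with Picard number one, ample canonical divisor and exactly four singular points, of types $A_1$, $A_3$, $A_3$ and $\frac1{10}(1,3)$. The quotient of $S$ by a subgroup $\ZZ_2\times\ZZ_4$ of $G$ is a numerical Godeaux surface with singularities $2A_1+2A_3$.
\end{prop}

We treat one lattice only, and the following remains open.

\begin{que}
Which other commensurability classes in \cite{LSV19} contain a lattice whose quotient is a rational surface?
\end{que}

\medskip
\paragraph{Notation and conventions}
All surfaces are complex. We write $\equiv$ for linear equivalence and $\sim$ for numerical equivalence. The topological Euler number is $e$, and $\HH$ is the upper half plane. A group acts \emph{freely in codimension one} if each nontrivial element has finitely many fixed points. The index $j$ is read modulo $4$.

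\section{Configuration of curves}\label{configuration}
Let $Q:=\PP^1\times\PP^1$, with affine coordinates $(x,y)$, and let
\[
g(x,y):=(-y,x).
\]
The involution $g^2$ fixes the four points of $\{0,\infty\}\times\{0,\infty\}$, which we call the \emph{corners}. The automorphism $g$ fixes $(0,0)$ and $(\infty,\infty)$, with eigenvalues $\pm\sqrt{-1}$, and exchanges the other two corners.

Set $f_j:=f\circ g^{-j}$. These are the four polynomials in \eqref{eq:main}:
\begin{align*}
f_0&=5x^2+18x+25-(5x^2+10x+1)y,\\
f_1&=5y^2+18y+25+(5y^2+10y+1)x,\\
f_2&=5x^2-18x+25+(5x^2-10x+1)y,\\
f_3&=5y^2-18y+25-(5y^2-10y+1)x.
\end{align*}
Let $b_j\subset Q$ be the curve $f_j=0$. Then $b_j=g^j(b_0)$ has bidegree $(2,1)$ for even $j$ and $(1,2)$ for odd $j$. Set $p_0:=(1,3)$ and $p_j:=g^j(p_0)$. The next lemma is verified in the Appendix.

\begin{lem}\label{lem:conf}
The curves $b_j$ have the following properties.
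\begin{enumerate}[\upshape (I)]
\item Each $b_j$ is a smooth rational curve containing no corner.
\item The curves through $p_j$ are exactly $b_j$, $b_{j+2}$ and $b_{j+3}$. Their local intersection numbers are
\[
(b_jb_{j+2})_{p_j}=(b_jb_{j+3})_{p_j}=2,\qquad (b_{j+2}b_{j+3})_{p_j}=3.
\]
\item The curves do not meet each other outside $p_0,\dots,p_3$.
\end{enumerate}
\end{lem}

Let $p_j'$ be the point infinitely near to $p_j$ given by the common tangent of the three curves. Let $p_j''$ be the point infinitely near to $p_j'$ which lies on $b_{j+2}$ and $b_{j+3}$. It does not lie on $b_j$.

\begin{rem}
We indicate how the curves were found; this is not used in the proofs. The group $\ZZ_{10}\rtimes\ZZ_4$ acts on the ordinary quadric, with a quotient whose singularities are $A_1+2A_3+\frac1{10}(1,3)$. The minimal resolution has $K^2=-1$. So its Picard lattice has an isometry which fixes $K$ and equals $-1$ on $K^\perp$, and this isometry exchanges the two halves of the positive cone. Applied to the exceptional curves, it gives classes whose contraction should have $K$ ample instead of $-K$ ample. Realizing these classes by curves leads to condition (II).
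\end{rem}

\section{A rational surface with four quotient singularities and ample canonical divisor}\label{rational}
Let $W\to Q$ be the blowup of the twelve points $p_j,p_j',p_j''$. Let $E_j,E_j',E_j''$ be their total transforms, and set $T_j:=E_j+E_j'+E_j''$ and $T:=\sum_jT_j$. Let $L$ be the pullback of the class of bidegree $(1,1)$.

\begin{enumerate}[\upshape (1)]
\item We have $K_W\equiv-2L+T$, $b_2(W)=14$ and $e(W)=16$.
\item The curves over $p_j$ are the $(-1)$-curve $E_j''$ and the two $(-2)$-curves
\[
C_j\equiv E_j-E_j',\qquad C_j'\equiv E_j'-E_j''.
\]
\item The strict transform $B_j$ of $b_j$ is the pullback of $b_j$ minus $E_j+E_j'+T_{j+1}+T_{j+2}$. Hence $B_j^2=4-8=-4$ and
\begin{equation}\label{eq:sumB}
\sum_jB_j\equiv6L-\sum_j(3E_j+3E_j'+2E_j'').
\end{equation}
\item The curves $B_j,C_j',C_j$, in this order, form a chain with self-intersection numbers $-4,-2,-2$. The four chains are disjoint by Lemma \ref{lem:conf}. Among these twelve curves, $E_j''$ meets exactly $C_j'$, $B_{j+2}$ and $B_{j+3}$, each once.
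\end{enumerate}

Let $\eta\colon W\to\Sigma$ be the contraction of the four chains. Then $\Sigma$ is a projective surface with four singular points $s_j$ of type $\frac1{10}(1,3)$. Let $\Sigma^0$ be its smooth locus. We have
\begin{equation}\label{eq:Sigma}
b_2(\Sigma)=14-12=2,\qquad e(\Sigma^0)=16-4\cdot4=0 .
\end{equation}

\begin{prop}\label{prop:ample}
The divisor $K_\Sigma$ is ample and $K_\Sigma^2=\frac45$.
\end{prop}
\begin{proof}
By \eqref{eq:sumB},
\[
D:=5K_W+\sum_j(3B_j+2C_j'+C_j)\equiv8L-3T .
\]
This class is orthogonal to the twelve contracted curves, so $D\sim5\eta^*K_\Sigma$. Since $D^2=128-108=20$, we get $K_\Sigma^2=\frac45$.

Again by \eqref{eq:sumB},
\[
3D\equiv\sum_j(4B_j+3C_j+6C_j'+5E_j'').
\]
The support of the right side is the full preimage of the ample curve $\sum_jb_j$. So $D$ is positive on every irreducible curve outside this support. Moreover $DE_j''=3$. Thus $K_\Sigma$ is positive on all curves of $\Sigma$, and it is ample by the Nakai criterion.
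\end{proof}

\begin{lem}\label{lem:hom}
The group $\Hom(\pi_1(\Sigma^0),\ZZ_{10})$ has order at most $10$.
\end{lem}
\begin{proof}
Since $W$ is simply connected, a homomorphism is determined by its values $\beta_j,c_j',c_j$ on the meridians of $B_j,C_j',C_j$. The class $\sum_j(\beta_jB_j+c_j'C_j'+c_jC_j)$ then vanishes in $H^2(W,\ZZ_{10})$. Intersecting it with $B_j$, $C_j'$ and $E_j''$ gives
\[
c_j'=4\beta_j,\qquad c_j=7\beta_j,\qquad 4\beta_j+\beta_{j+2}+\beta_{j+3}=0 .
\]
Modulo $2$, the last equations say that all $\beta_j$ are equal. Modulo $5$, they are diagonal in the basis $(z^j)_j$, $z\in\FF_5^\times$, with eigenvalues $4+z^2+z^3$. This vanishes only for $z=3$. Hence $\beta_j=3^j\beta_0$ in $\ZZ_{10}$.
\end{proof}

\section{Construction of the fake quadric}\label{construction}
Set $(a_0,a_1,a_2,a_3):=(1,3,9,7)$ and $F:=\prod_jf_j^{a_j}$. The function $F$ has poles of order $30$ along $x=\infty$ and $y=\infty$. Since $a_{j+1}=3a_j$ modulo $10$, the integer
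\[
\ord_{E_j''}F=2a_j+3a_{j+2}+3a_{j+3}
\]
is congruent to $50a_j$, and so is divisible by $10$. Therefore the divisor of $F$ on $\Sigma^0$ is divisible by $10$.

Let $\pi\colon S\to\Sigma$ be the normalization of $\Sigma$ in the field $\CC(x,y,w)$, where $w^{10}=F$. It has degree $10$ because $\ord_{B_0}F=1$, and it is \'etale over $\Sigma^0$. Let $N=\langle\tau\rangle\cong\ZZ_{10}$ be its Galois group.

\begin{thm}\label{thm:fake}
The surface $S$ is smooth, $K_S$ is ample, $K_S^2=8$ and $p_g(S)=q(S)=0$.
\end{thm}
\begin{proof}
The local fundamental group at $s_j$ has order $10$. It maps onto $N$, because the meridian of $B_j$ has monodromy $a_j$, which is prime to $10$. So over a neighbourhood of $s_j$ the map $\pi$ is the quotient map of $\frac1{10}(1,3)$. Hence $S$ is smooth, and $N$ has four fixed points and acts freely elsewhere.

By Proposition \ref{prop:ample}, $K_S=\pi^*K_\Sigma$ is ample and $K_S^2=8$. By \eqref{eq:Sigma}, $e(S)=4$. Noether's formula gives $\chi(\O_S)=1$, so it remains to prove $p_g(S)=0$.

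Suppose that $\varphi\ne0$ is a holomorphic $2$-form which is an eigenvector of $N$. It is not invariant, since $W$ is rational. So for some $1\le i\le9$ we can write
\[
\varphi=\frac{h\,dx\wedge dy}{\prod_jf_j^{\alpha_j}},\qquad h\in\CC(x,y),
\]
where $\alpha_j$ is the fractional part of $ia_j/10$. We have $0<\alpha_j<1$ and $\alpha_j+\alpha_{j+2}=1$.

The form $\varphi$ is square integrable, so its order along each prime divisor of $W$ is a rational number greater than $-1$. For the curves of $Q$, this says that $h$ is a polynomial of degree at most one in each variable. We regard $h$ as a section of $\O_Q(1,1)$. Since $dx\wedge dy$ vanishes to order $3$ along $E_j''$, we also get
\[
\ord_{E_j''}h\ \ge\ m_j:=2\alpha_j+3\alpha_{j+2}+3\alpha_{j+3}-3 .
\]
Up to a cyclic shift of $j$ there are three cases:
\[
\begin{array}{c|c|c}
i&10(\alpha_0,\alpha_1,\alpha_2,\alpha_3)&(m_0,m_1,m_2,m_3)\\ \hline
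1,3,7,9&(1,3,9,7)&(2,0,0,2)\\
2,4,6,8&(2,6,8,4)&(1,0,1,2)\\
5&(5,5,5,5)&(1,1,1,1)
\end{array}
\]
If $m_j\ge1$, the curve $h=0$ contains $p_j$. If $m_j=2$, it is moreover singular at $p_j$ or passes through $p_j'$.

The curve $b_2$ contains $p_2$, $p_3$ and $p_0$. In the first two cases it therefore meets $h=0$ with total multiplicity at least $m_2+m_3+m_0=4$. This is impossible, because $b_2$ is irreducible of bidegree $(2,1)$ and the intersection number is $3$.

In the third case $h$ vanishes at $\pm(1,3)$ and $\pm(-3,1)$. Then so do its even part, a combination of $1$ and $xy$, and its odd part, a combination of $x$ and $y$. Both parts must be zero, a contradiction.
\end{proof}

In particular $S$ is the minimal model of \eqref{eq:main}.

\section{The automorphisms and the quotient surfaces}\label{quotients}
The automorphism $g$ acts on $W$ and on $\Sigma$. From $f_j\circ g=f_{j-1}$ we get $F\circ g=F^3/(f_2f_3)^{20}$. So $g$ lifts to the automorphism
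\[
\gamma(x,y,w):=\bigl(-y,\ x,\ w^3/(f_2f_3)^2\bigr)
\]
of $S$, and $\gamma\tau\gamma^{-1}=\tau^3$. The point $(0,0,625)$ is fixed by $\gamma$ and lies over $\Sigma^0$. As $\gamma^4\in N$, this gives $\gamma^4=1$. Set
\[
G:=\langle\tau,\gamma\rangle\cong\ZZ_{10}\rtimes\ZZ_4,\qquad
H:=\langle\tau,\gamma^2\rangle,\qquad
P:=\langle\tau^5,\gamma\rangle\cong\ZZ_2\times\ZZ_4 .
\]
The group $H$ is dihedral of order $20$.

We recall the holomorphic Lefschetz formula \cite{AB68}. Let $\sigma$ be an automorphism of finite order of a smooth projective surface, with finitely many fixed points. For a $\sigma$-equivariant vector bundle $\mathcal F$,
\begin{equation}\label{eq:Lef}
\ell(\sigma,\mathcal F):=\sum_i(-1)^i\,\mathrm{tr}(\sigma\mid H^i(\mathcal F))
=\sum_{\sigma(o)=o}\frac{\mathrm{tr}(\sigma\mid\mathcal F_o)}{\det(1-\sigma\mid\Omega^1_o)} .
\end{equation}
On a fake quadric $\ell(\sigma,\O)=1$. In particular an involution with finitely many fixed points has exactly four.

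\begin{prop}\label{prop:quotients}
The group $G$ acts freely in codimension one, and $\gamma$ acts nontrivially on $H^2(S,\QQ)$. Moreover:
\begin{itemize}
\item[i)] $S/H$ is rational.
\item[ii)] $S/G$ is rational with Picard number one, $K_{S/G}$ is ample and $K_{S/G}^2=\frac15$. Its singularities are $A_1+2A_3+\frac1{10}(1,3)$.
\item[iii)] $S/P$ is the canonical model of a numerical Godeaux surface. Its singularities are $2A_1+2A_3$.
\end{itemize}
\end{prop}
\begin{proof}
The automorphism $g$ permutes cyclically the points $s_j$ and the curves $E_j''$. By Lemma \ref{lem:conf}\,(I), the fixed points of $g^2$ on $\Sigma$ are therefore the four corners, and they lie in $\Sigma^0$. So $G$ acts freely in codimension one, and every quotient of $S$ by a subgroup of $G$ has ample canonical divisor.

The $g$-invariant part of $H^2(W,\QQ)$ has dimension $4$, and the contracted curves account for $3$ of these dimensions. Hence $b_2(\Sigma/g)=1$. Since $H^2(S,\QQ)=\pi^*H^2(\Sigma,\QQ)$ has dimension $2$, the action of $\gamma$ on it is nontrivial.

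i), ii) The surfaces $S/H=\Sigma/g^2$ and $S/G=\Sigma/g$ are quotients of a rational surface, so they are rational. On $\Sigma/g$, the points $s_j$ give one point of type $\frac1{10}(1,3)$, and the corners give $2A_3+A_1$.

iii) A point stabilizer in $P$ contains at most one involution, since an involution acts by $-1$ on the tangent space. So it is cyclic. An element of order $4$ has eigenvalues $\pm\sqrt{-1}$ at its fixed points, and thus has two fixed points by \eqref{eq:Lef}. The two cyclic subgroups of order $4$ therefore account for the four fixed points of $\gamma^2$, and give $2A_3$. The fixed points of each of the other two involutions form one orbit, which gives $2A_1$. Finally $K_{S/P}^2=1$ and $p_g=0$.
\end{proof}

\section{The universal cover}\label{universal}
In the next lemma and in the proof of Theorem \ref{thm:criterion}, $X$ is any fake quadric and $H$ is any dihedral group of order $2n\ge4$ acting on it freely in codimension one. Miyaoka's inequality \cite{Mi84} excludes $(-2)$-curves on $X$, so $K_X$ is ample. As above, a point stabilizer in $H$ contains at most one involution, so it is cyclic.

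Let $\E$ be the bundle of traceless endomorphisms of $T_X$. It is self-dual, and $\E\otimes K_X\cong\Sym^2\Omega_X^1$ canonically.

\begin{lem}\label{lem:index}
We have $\sum_i(-1)^i\dim H^i(X,\E)^H=1$.
\end{lem}
\begin{proof}
We must average $\ell(\sigma,\E)$ over $H$. Since $c_1(\E)=0$ and $c_2(\E)=4c_2(X)-K_X^2=8$, the Riemann--Roch theorem gives $\ell(1,\E)=3-8=-5$. An involution $\sigma$ has four fixed points, so $\ell(\sigma,\E)=4\cdot\frac34=3$.

By the topological Lefschetz formula, the involutions act trivially on $H^2(X,\QQ)$. They generate $H$. By the same formula, every nontrivial element of $H$ has exactly four fixed points. Let $N\cong\ZZ_n$ be the rotation subgroup. All its nontrivial elements have the same four fixed points, and an element of $H\setminus N$ exchanges them in pairs. So $N$ acts on the four cotangent spaces by pairs of faithful characters
\[
(a,b),\quad(a^{-1},b^{-1}),\quad(c,d),\quad(c^{-1},d^{-1}).
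\]
On $N\setminus\{1\}$, formula \eqref{eq:Lef} for $\O_X$ reads
\[
\frac{1+ab}{(1-a)(1-b)}+\frac{1+cd}{(1-c)(1-d)}=1 .
\]
Clearing denominators gives $(1+ab)(1+cd)=(a+b)(c+d)$, which holds at the identity too. By linear independence of characters, one of $ac,ad,bc,bd$ is trivial. After relabelling, $c=a^{-1}$, and the identity becomes
\[
ab+a^{-1}d=ad+a^{-1}b .
\]
Thus $d=b$ or $a^2=1$. In the second case $n=2$, and again $d=b$. So the four pairs are $(a^{\pm1},b^{\pm1})$.

At a point with characters $(a,b)$, the character of $\E$ is $1+ab^{-1}+a^{-1}b$. For $r=0,1,-1$ the sum
\[
\frac{a^r}{1-a}+\frac{a^{-r}}{1-a^{-1}}
\]
equals $1$, $-1$ and $1+a+a^{-1}$ respectively. Hence \eqref{eq:Lef} gives
\[
\ell(\,\cdot\,,\E)=-1-a-a^{-1}-b-b^{-1}
\]
on $N\setminus\{1\}$. At the identity both sides equal $-5$. So $N$ contributes $-n$ to the sum over $H$, while $H\setminus N$ contributes $3n$. The average is $1$.
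\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
(a) By Serre duality the hypothesis means $H^2(X,\E)^H=0$. Lemma \ref{lem:index} then gives $H^0(X,\E)\ne0$. So $T_X$ is not simple, and hence not stable. By the Aubin--Yau theorem $X$ has a K\"ahler--Einstein metric, so $T_X$ is polystable. Therefore $T_X$ is a sum of two line bundles.

For a compact K\"ahler--Einstein manifold, a splitting of the tangent bundle comes from a product decomposition of the universal cover, on which the fundamental group acts diagonally \cite{Ya93}, \cite[Theorem~A]{Be00}. Both factors are $\HH$, since $X$ is of general type.

\medskip
(b) Let $\gamma$ normalize $H$ and act nontrivially on $H^2(X,\QQ)$. The classes fixed by $\gamma$ are the multiples of $K_X$. Suppose that $H^0(X,\Sym^2\Omega^1_X)^H\ne0$, and let $\omega$ be an eigenvector of $\gamma$ in this space.

We first show that the discriminant $\delta\in H^0(X,2K_X)^H$ of $\omega$ is zero. It descends to the smooth locus of $X/H$. At a point with nontrivial stabilizer, choose coordinates $u,v$ in which the stabilizer is diagonal, and write
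\[
\omega=\phi_1\Bigl(\frac{du}u\Bigr)^2+\phi_2\,\frac{du}u\,\frac{dv}v+\phi_3\Bigl(\frac{dv}v\Bigr)^2,
\qquad
\delta=(\phi_2^2-4\phi_1\phi_3)\Bigl(\frac{du\wedge dv}{uv}\Bigr)^2 .
\]
The $\phi_i$ are invariant holomorphic functions vanishing at the origin. On the minimal resolution of $X/H$ they vanish along each exceptional curve over this point. The resolution is toric, so $du\wedge dv/uv$ has simple poles along these curves. Thus $\delta$ is a regular bicanonical form on a smooth rational surface, and $\delta=0$.

So $\omega$ has rank one. By Gauss's lemma it is locally a regular function times the square of a $1$-form with isolated zeros. These $1$-forms generate a $\gamma$-invariant invertible subsheaf $\L\subset\Omega^1_X$, and $\omega$ is a section of $\L^{\otimes2}$. Hence $\L\sim tK_X$ with $t\ge0$. By Bogomolov's theorem, an invertible subsheaf of $\Omega^1_X$ is never big (see \cite[Chapter~VII, Section~4]{BHPV}). Therefore $t=0$. The divisor of the section $\omega$ is then effective and numerically trivial, so $\L^{\otimes2}\cong\O_X$.

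Since $q(X)=0$, the sheaf $\L$ is nontrivial. It defines an \'etale double cover $X'\to X$ with $q(X')>0$, to which $\gamma$ lifts. We now use the argument of de Franchis. All holomorphic $1$-forms on $X'$ are anti-invariant under the covering involution. Their wedge products descend to $X$, so they vanish. Hence the Albanese map of $X'$ is a fibration over a curve. The covering involution and the lifts of $\gamma$ permute its fibres. So the image in $X$ of a general fibre is a curve of self-intersection zero whose class is fixed by $\gamma$. But this class is a positive multiple of $K_X$, a contradiction.
\end{proof}

\begin{rem}
The fake quadric in \cite{Sz26b} with fundamental group of order $875$ has an action of $\ZZ_2\times\ZZ_2$ which is free in codimension one. By Theorem \ref{thm:criterion}\,(a), it carries a nonzero symmetric differential of degree two.
\end{rem}

We return to the surface $S$ and the groups of Section \ref{quotients}. Proposition \ref{prop:quotients} and Theorem \ref{thm:criterion} give
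\[
S=\Gamma\backslash(\HH\times\HH)
\]
for a torsion-free cocompact lattice $\Gamma\subset\PSL_2(\RR)^2$. Accordingly $\Omega_S^1=\L_1\oplus\L_2$, with $\L_i^2=0$ and $\L_1\L_2=4$.

Let $\Lambda$ be the group of all lifts of elements of $N$ to $\HH\times\HH$. Since $N$ acts trivially on $H^2(S,\QQ)$, no lift exchanges the factors. Thus
\[
\Lambda\subset\PSL_2(\RR)^2,\qquad\Lambda/\Gamma=N,\qquad\Lambda\cong\pi_1(\Sigma^0).
\]
Fix a point $o=(z_1,z_2)$ over $s_0$. Its stabilizer $\Lambda_o$ maps isomorphically onto $N$. We number the factors so that a generator of $\Lambda_o$ rotates them by the angles $2\pi/10$ and $6\pi/10$.

\begin{prop}\label{prop:irreducible}
The lattice $\Lambda$ is irreducible.
\end{prop}
\begin{proof}
Otherwise its first projection $\Lambda_1$ is a cocompact Fuchsian group, and we get a morphism $\psi\colon S\to\Lambda_1\backslash\HH$. The stabilizer of $z_1$ in $\Lambda_1$ has order $m\ge10$. Let $\theta>0$ be the degree of the orbifold canonical class of $\Lambda_1\backslash\HH$. If this orbifold has genus $g_1$ and further cone points of orders $n_i$, then
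\[
\theta+\frac1m=2g_1-1+\sum_i\Bigl(1-\frac1{n_i}\Bigr).
\]
The least positive value of the right side is $\frac16$. Hence $\theta m\ge\frac m6-1\ge\frac23$.

Let $\Phi\subset S$ be the image of $\{z_1\}\times\HH$. It is a smooth compact curve with $\Phi^2=0$, and it has multiplicity $m$ in a fibre of $\psi$. Numerically $\L_1$ is $\theta$ times a fibre. So $\theta m\,K_S\Phi\le K_S\L_1=4$, and
\[
0<2g(\Phi)-2=K_S\Phi\le6 .
\]
On the other hand, $N$ acts on $\Phi$ with $s$ fixed points, where $1\le s\le4$, and freely elsewhere. Hurwitz's formula gives
\[
2g(\Phi)-2=20\bigl(g(\Phi/N)-1\bigr)+9s .
\]
So $s=2$ or $s=4$, and the positive values of the right side are at least $16$. This is a contradiction.
\end{proof}

\section{The quaternion algebra}\label{algebra}
By Proposition \ref{prop:irreducible} and Margulis's theorem \cite{Ma91}, the lattice $\Lambda$ is arithmetic. We use the following standard description (see \cite{Bo81,Vi80}). There are a totally real field $k$, of degree $n$ and discriminant $d$, and a quaternion division algebra $A$ over $k$, split at exactly two real places $v_1,v_2$, with these properties.
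\begin{enumerate}[\upshape (1)]
\item We have $\Lambda\subset A^\times/k^\times$. The subgroup $\Lambda'$ generated by the squares of $\Lambda$ lies in $\Gamma^1:=\M^1/\{\pm1\}$, where $\M^1$ is the norm one group of some maximal order $\M$.
\item The numbers $t(\lambda):=\mathrm{trd}(\lambda)^2$, for $\lambda\in\Lambda'$, generate $k$.
\item The orbifold Euler number of $\Gamma^1$ is
\[
e(\Gamma^1)=\frac{8\,d^{3/2}\zeta_k(2)}{(2\pi)^{2n}}\prod_{\fp}(\mathrm N\fp-1)
=2^{3-n}\,|\zeta_k(-1)|\prod_{\fp}(\mathrm N\fp-1),
\]
where $\fp$ runs over the finite primes ramified in $A$.
\end{enumerate}

\begin{thm}\label{thm:lattice}
We have $k=\QQ(\sqrt5)$, the algebra $A$ is ramified exactly at $(2)$ and $(\sqrt5)$, and $\Gamma=\Gamma(\fP)$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:hom}, the group $\Hom(\Lambda,\ZZ_{10})$ is generated by $\Lambda\to N$. So $\Lambda'$ has index $2$ in $\Lambda$ and contains $\Gamma$ as a normal subgroup of index $5$. In particular $e(\Lambda')=\frac45$, and $\Lambda'$ has no element of order $2$ or $3$. Set
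\[
\mu:=[\Gamma^1:\Lambda']\prod_\fp(\mathrm N\fp-1).
\]

Let $\lambda_0\in\Lambda_o\cap\Lambda'$ be the element with rotation angles $2\pi/5$ and $6\pi/5$. Then $2t(\lambda_0)-3$ equals $\sqrt5$ at $v_1$ and $-\sqrt5$ at $v_2$. So $\sqrt5\in k$. It follows that $n$ is even, that the number of finite ramified primes is even, and that every prime of $k$ has norm at least $4$.

We claim that $\mu\ge6$. If some finite prime ramifies, then $\mu\ge9$. Suppose that none does. Then $k(\sqrt{-1})$ and $k(\sqrt{-3})$ embed in $A$. An order in such a quadratic subfield embeds in every maximal order, unless the subfield and $A$ ramify at exactly the same real places \cite[Theorem~3.3]{ChF99}. This exception does not occur, because $A$ is split at $v_1$. So $\Gamma^1$ has elements of orders $2$ and $3$. They act freely on $\Gamma^1/\Lambda'$, so $6$ divides $[\Gamma^1:\Lambda']$. This proves the claim.

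Now (3) and $\zeta_k(2)>1$ give $d^{3/2}<(2\pi)^{2n}/60$, and hence
\begin{equation}\label{eq:disc}
d<11.6^{\,n}/15 .
\end{equation}
A totally real field with $d^{1/n}\le14$ has degree at most $9$, and the least discriminants in degrees $6$ and $8$ are $300125$ and $282300416$ (see \cite{Vo08}). Both values violate \eqref{eq:disc}. Thus $n=2$ or $n=4$.

Suppose that $n=4$, so that $d<1208$. Since $\gamma$ acts nontrivially on $H^2(S,\QQ)$, a lift of $\gamma$ exchanges the factors of $\HH\times\HH$. Conjugation by this lift is an automorphism $c$ of $\Lambda'$ with
\[
v_1\bigl(t(c\lambda)\bigr)=v_2\bigl(t(\lambda)\bigr),\qquad
v_2\bigl(t(c\lambda)\bigr)=v_1\bigl(t(\lambda)\bigr).
\]
By (2), we get $v_1(k)=v_2(k)$, and $v_1^{-1}v_2$ is an involution of $k$. It sends $\sqrt5$ to $-\sqrt5$. So $k$ is biquadratic. Its quadratic subfields have discriminants $5$, $d'$ and $5d'$ with $d'\ge8$. Then $d=25d'^2\ge1600$, a contradiction.

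Hence $k=\QQ(\sqrt5)$. Since $\zeta_k(-1)=\frac1{30}$, formula (3) gives $\mu=12$. At least two finite primes ramify in the division algebra $A$. The primes $(2)$ and $(\sqrt5)$ have norms $4$ and $5$, and all others have norm at least $9$. So exactly these two ramify, and $\Lambda'=\Gamma^1$.

It remains to identify $\Gamma$. Reduction modulo $\fP$ maps $\Gamma^1$ to the kernel of the norm $\FF_{16}^\times\to\FF_4^\times$, which has order $5$. The element $\lambda_0$ is represented by a primitive fifth root of unity, so its image is nontrivial. Thus $\Gamma(\fP)$ has index $10$ in $\Lambda$ and meets $\Lambda_o$ trivially. It is normal in $\Lambda$, because conjugation preserves the valuation of $A$ over $(2)$. Therefore $\Lambda/\Gamma(\fP)\cong\Lambda_o\cong\ZZ_{10}$. By Lemma \ref{lem:hom}, all surjections $\Lambda\to\ZZ_{10}$ have the same kernel. Hence $\Gamma=\Gamma(\fP)$.
\end{proof}

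The field $\QQ(\sqrt5)$ has class number one and units of all signatures. By Eichler's theorems \cite{Vi80}, the maximal orders of $A$ are therefore conjugate, and $\M^\times$ contains elements whose norms have any prescribed signs. So $\Gamma(\fP)\backslash(\HH\times\HH)$ depends neither on $\M$ nor on the real splittings of $A$. This completes the proof of Theorem \ref{thm:main}.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:conf}]
By the symmetry $g$, it suffices to prove (I) and (II) for $j=0$.

(I) The polynomials $5x^2+18x+25$ and $5x^2+10x+1$ differ by $8(x+3)$, and both equal $16$ at $x=-3$. So they are coprime, and $b_0$ is the graph of a rational function of degree two. The coefficients of $1$, $x^2$, $y$ and $x^2y$ in $f_0$ are nonzero, so $b_0$ contains no corner.

(II) We have $f_1(1,3)=200$. With $x=1+u$ and $y=3+v$, the other three polynomials become
\begin{align*}
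f_0&=-32u-16v-10u^2-20uv-5u^2v,\\
f_2&=-8u-4v+20u^2+5u^2v,\\
f_3&=-16u-8v-20uv-5uv^2 .
\end{align*}
Solving for $v$ gives
\begin{align*}
b_0:\quad v&=-2u+\tfrac{15}8u^2+\cdots,\\
b_2:\quad v&=-2u+5u^2-\tfrac52u^3+\cdots,\\
b_3:\quad v&=-2u+5u^2-15u^3+\cdots .
\end{align*}
The local intersection numbers follow.

(III) We have $b_jb_{j+1}=5$ and $b_jb_{j+2}=4$. By (II), the curves $b_j$ and $b_{j+1}$ meet with multiplicity $2$ at $p_{j+1}$ and $3$ at $p_{j+2}$. The curves $b_j$ and $b_{j+2}$ meet with multiplicity $2$ at each of $p_j$ and $p_{j+2}$. So there are no other intersection points.
\end{proof}

\end{document}
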